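# Exact Exponential Cone Formulations of Elementary Convex Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many convex problems involving exponentials and logarithms are solved by rewriting them over a product of exponential cones. Such rewritings are found case by case, and general existence theorems have concerned semialgebraic sets. We prove an existence theorem for transcendental functions in every dimension. A convex function built from arithmetic operations, exponentials, logarithms and nonsingular implicit equations has an exact exponential cone formulation on every polytope near which its Hessian has constant rank. This yields an analogue of the Helton–Nie theorem for positively curved convex bodies. It also yields a characterization: a convex function has such a formulation near almost every point if and only if it is definable in the real exponential field near almost every point. We bound the size of the local formulations, extend the positive definite case to quantum relative entropy cones, and show that the rank assumption cannot be dropped.

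## 1 Introduction

Conic solvers accept only a few types of constraints. Their scope therefore depends on which convex sets are projections of affine sections of the available cones. Such a description is called a *lift*. For linear programming, the sets having a lift are the polyhedra. For the exponential cone, which is the epigraph of the Kullback-Leibler divergence regarded as a function of both arguments, much less is known.

### 1.1 Semidefinite and second-order cone lifts

Helton and Nie [1, 2] proved that compact convex semialgebraic sets with smooth, positively curved boundary have semidefinite lifts. Some assumption is needed, since not every convex semialgebraic set has one [3]. Scheiderer recently showed that second-order cones suffice when the boundary is Nash-smooth and positively curved [4]. This is the closest result to ours. These theorems cannot apply to transcendental sets, because the lifts they produce are semialgebraic.

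### 1.2 Exponential cone lifts

The exponential cone covers geometric programming, entropy maximization and second-order cone programming [5]. Formulations are usually obtained by composing known atoms through the rules of disciplined convex programming [6]. All 333 convex instances of the MINLPLIB2 library have been written with a few standard cones [7], and it is part of the folklore that almost all convex constraints met in practice can be treated in this way [8]. To our knowledge, no published theorem explains this observation or delimits it. In the matrix setting, Fawzi and Saunderson [9] proposed the modeling power of the quantum relative entropy cone as an open research direction.

### 1.3 Contributions

We solve the Helton–Nie problem for the exponential cone. Every convex *elementary* function (Section 2.1) whose Hessian has locally constant rank has an exact lift on polytopes (Proposition 3.4), and so does every positively curved body with elementary boundary (Proposition 4.1). The formula defining the function need not obey any composition rule. When the Hessian is positive definite, the size of the local lift is linear in the length of this formula, up to the logarithm of a condition number.

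We then determine the local modeling power of the exponential cone outside a null set. It coincides with definability in the real exponential field (Proposition 5.1). Semidefinite, power and quantum relative entropy cones thus add nothing at generic points. We also treat functions built from matrix logarithms, including at repeated eigenvalues (Proposition 4.3). At points where the rank of the Hessian drops, we give a necessary condition (Proposition 6.1), but not a classification.

The use of slack factorizations comes from [10]. The plan of decomposing the slack into local pieces with positive coefficients is Scheiderer's [4, 11]. The new difficulty is that exponentials enter the slack with both signs, and the negative terms cannot be absorbed by an algebraic argument. We absorb them with the divergence taken in its other argument, and without any loss of curvature (Lemma 3.2).

### 1.4 Organization

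Section 2 states the problem and reduces it to a decomposition of Bregman distances. Section 3 constructs this decomposition, and Section 4 applies it. Section 5 relates lifts to definability, Section 6 exhibits an obstruction, and Section 7 concludes. Two proofs are deferred to the appendices.

### 1.5 Notation

The norm $\|\cdot\|$ is Euclidean, and $e^z$ is taken componentwise when $z$ is a vector. We set
$$(\forall t\in\mathbb R)\qquad E(t)=e^t-1-t .$$
The Taylor remainder of a differentiable map $F$ is
$$R_F(u,u')=F(u)-F(u')-F'(u')(u-u').$$
For a convex function, this is its Bregman distance. Cubes are closed and have nonempty interior.

## 2 Problem formulation

The Kullback-Leibler divergence is the function
$$\Phi(\upsilon,\xi)=\begin{cases}\upsilon\ln(\upsilon/\xi)+\xi-\upsilon&\text{if }\upsilon>0\text{ and }\xi>0\\ \xi&\text{if }\upsilon=0\text{ and }\xi\ge0\\ +\infty&\text{otherwise.}\end{cases}$$
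Its epigraph $K\subset\mathbb R^3$ is the exponential cone, up to a linear change of variables. A set $\mathcal C\subset\mathbb R^n$ is *representable with size $m$* if there are affine maps $\pi,L_1,\dots,L_m$ such that
$$\mathcal C=\pi\big(\{v\in\mathbb R^N\mid L_1(v)\in K,\dots,L_m(v)\in K\}\big).$$
Affine equations can be added at no cost, and $\zeta\ge0$ reads $(0,0,\zeta)\in K$. Hence polyhedra are representable. Representability is preserved by finite intersections, Minkowski sums, affine images and affine preimages.

**Problem 2.1.** Let $f$ be a convex function on an open convex set $\Omega\subset\mathbb R^n$. Let $P\subset\Omega$ be a nonempty compact representable set, for instance a polytope. Determine whether $f$ is *representable on $P$*, that is, whether $\{(x,t)\mid x\in P,\ f(x)\le t\}$ is representable.

### 2.1 Considered class of functions

A map $F$ is *elementary at $\bar u$*, with a presentation of size $m$, if there is an analytic map $z$ from a neighborhood of $\bar u$ to $\mathbb R^m$ such that $F(u)$ is an affine function of $(u,z(u),e^{z(u)})$ and
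$$Az(u)+Be^{z(u)}=Cu+c,\qquad J=A+B\operatorname{Diag}(e^{z(\bar u)})\ \text{is invertible}.\tag{1}$$
Here $A,B,C$ are constant matrices and $c$ is a constant vector. The points at which $F$ is elementary form an open set.

**Proposition 2.2.** *Elementary maps include $\exp$ and $\ln$. They are stable under arithmetic operations, composition, differentiation and the implicit function theorem. A function computed near $\bar u$ by $s$ operations among $+,-,\times,/,\exp,\ln$ has a presentation of size $O(s)$.*

*Proof.* The equations $z=u$ and $e^z=u$ present $\exp$ and $\ln$. Forming tuples or compositions concatenates the systems (1), and the resulting matrix $J$ is block triangular. For a large constant $\gamma$,
$$ab=\exp\big(\ln(a+\gamma)+\ln(b+\gamma)\big)-\gamma(a+b)-\gamma^2,\qquad a^{-1}=\pm\exp\big(-\ln(\pm a)\big).$$
Each operation thus adds a bounded number of unknowns.

If $w(u)$ is a nonsingular solution of an elementary equation $H(u,w)=0$, append $w$ to the unknowns and $H=0$ to the equations. The new Jacobian is invertible, because the Schur complement of $J$ in it is $\partial_wH$. Finally, $z'=(A+B\operatorname{Diag}(e^z))^{-1}C$ is a rational function of $e^z$, which settles differentiation. ∎

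The class therefore also contains real powers of positive functions and the Lambert W function.

**Lemma 2.3.** *If $F$ is presented by (1), there are analytic maps $M_1,\dots,M_m$ such that, for $u$ and $u'$ near $\bar u$,*
$$R_F(u,u')=\sum_{j=1}^mM_j(u')\,E\big(z_j(u)-z_j(u')\big).$$

*Proof.* Set $E_j=E(z_j(u)-z_j(u'))$. Then $R_{e^{z_j}}=e^{z_j(u')}(R_{z_j}+E_j)$. Taking remainders in (1) gives
$$\big(A+B\operatorname{Diag}(e^{z(u')})\big)R_z=-B\big(e^{z_j(u')}E_j\big)_{1\le j\le m}.$$
Thus $R_z$, $R_{e^z}$ and $R_F$ all have the stated form. ∎

### 2.2 Entropic kernels

Fix $\bar x\in\mathbb R^n$. A *kernel* is a germ at $(\bar x,\bar x)$ of a real function of $(x,y)$. For a function $a$, we write $\delta a=a(x)-a(y)$. A kernel is *entropic, with length $m$*, if it equals
$$\sum_{i=1}^ma_i(x)\,b_i(y)\,E(\delta\alpha_i)\tag{2}$$
for some real functions with $a_i\ge0$ and $b_i\ge0$. Each term is a Kullback-Leibler divergence, since $\Phi(a,ae^\alpha)=aE(\alpha)$. Entropic kernels are stable under sums and under the exchange of $x$ and $y$.

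The next statement is a local form of the factorization principle of [10].

**Lemma 2.4.** *Let $f$ be convex and differentiable near $\bar x$. If $R_f$ is entropic with length $m$, then $f$ is representable on some cube centered at $\bar x$, with size at most $m+2n+1$.*

*Proof.* Let $R_f$ equal (2) on $Q\times Q$, where $Q$ is a cube. The gradient of the homogeneous convex function $\Phi$ depends only on the ratio $\xi/\upsilon=e^\beta$, and it equals $(-\beta,1-e^{-\beta})$ (see [12, Sec. 4.1]). Consequently,
$$\ell_\beta(\upsilon,\xi,\zeta)=\zeta+\beta\upsilon-(1-e^{-\beta})\xi\tag{3}$$
is nonnegative on $K$. The point $w_i(x)=a_i(x)\big(1,e^{\alpha_i(x)},E(\alpha_i(x))\big)$ belongs to $K$, and $\ell_\beta(w_i(x))=a_i(x)E(\alpha_i(x)-\beta)$.

Let $V$ be the affine hull of the points $(x,f(x),w_1(x),\dots,w_m(x))$ with $x\in Q$. For every $y\in Q$, the affine identity
$$t-f(y)-\langle\nabla f(y),x-y\rangle=\sum_{i=1}^mb_i(y)\,\ell_{\alpha_i(y)}(w_i)$$
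holds at these points, hence at every $(x,t,w)\in V$. If moreover $x\in Q$ and $w\in K^m$, the choice $y=x$ gives $t\ge f(x)$. The epigraph of $f$ over $Q$ is therefore the set of pairs $(x,t')$ for which $x\in Q$, $t'\ge t$ and $(x,t,w)\in V$ for some $t\in\mathbb R$ and $w\in K^m$. ∎

Local lifts are assembled by a standard argument (see [1]).

**Lemma 2.5.** *The convex hull of finitely many nonempty bounded representable sets is representable.*

*Proof.* Write the $j$-th set as $\{\Pi_jv+\pi_j\mid \Lambda_jv+l_j\in K^{m_j}\}$. Consider the points $\sum_j(\Pi_jv_j+\lambda_j\pi_j)$ with $\Lambda_jv_j+\lambda_jl_j\in K^{m_j}$, $\lambda_j\ge0$ and $\sum_j\lambda_j=1$. When $\lambda_j=0$, the vector $v_j$ is a recession direction, so $\Pi_jv_j=0$ by boundedness. These points thus form exactly the convex hull. ∎

## 3 Main result

Let $\mathcal T$ be the algebra of kernels $\theta=\sum_{j=1}^ra_j(x)b_j(y)$ with continuous factors of arbitrary sign. We say that such a kernel has rank at most $r$, and we set $\bar\theta=\theta(\bar x,\bar x)$. Part (i) of the following lemma is a real-variable version of [11, Prop. 3.5].

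**Lemma 3.1.**

(i) *If $k$ is entropic with length $m$, and $\theta\in\mathcal T$ has rank at most $r$ with $\bar\theta>0$, then $\theta k$ is entropic with length $(2r+2)m$.*

(ii) *If $a$ is continuous, then $(\delta a)^2$ is entropic with length $2$.*

*Proof.* (i) Write $\theta=\bar\theta+a_0(x)+b_0(y)+\sum_{j=1}^ra_j(x)b_j(y)$ with continuous functions $a_j,b_j$ that all vanish at $\bar x$. Choose $\varepsilon>0$ with $r\varepsilon^2<\bar\theta/2$. Then
$$\theta=\Big(\frac{\bar\theta}2-r\varepsilon^2+a_0(x)\Big)+\Big(\frac{\bar\theta}2+b_0(y)\Big)+\frac12\sum_{j=1}^r\sum_{\pm}\big(\varepsilon\pm a_j(x)\big)\big(\varepsilon\pm b_j(y)\big).$$
Near $(\bar x,\bar x)$, each of these $2r+2$ terms is a nonnegative function of $x$ times a nonnegative function of $y$.

(ii) Adding a constant, assume that $a>0$. Then $(\delta a)^2=a(x)a(y)\big(E(\delta\ln a)+E(-\delta\ln a)\big)$. ∎

The central lemma allows $E$ to have a negative coefficient. It only requires the second-order Taylor term to be positive.

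**Lemma 3.2.** *Let $a$ be continuous and set $d=\delta a$. Let $\lambda,\nu\in\mathcal T$ have rank at most $r\ge1$, and suppose that $\eta=\bar\lambda+\bar\nu/2>0$. Then $\lambda d^2+\nu E(d)$ is entropic, with length $O\big(r\ln(2+|\bar\nu|/\eta)\big)$.*

*Proof.* Direct expansion gives the identity
$$(\forall t\in\mathbb R)\qquad t^2=(1-t)E(t)+e^tE(-t),$$
which involves the divergence in both orders of its arguments. Let $t$ be the increment of a continuous function, and let $\lambda_0,\nu_0\in\mathcal T$ have rank $O(r)$. Then
$$\lambda_0t^2+\nu_0E(t)=\big(\lambda_0(1-t)+\nu_0\big)E(t)+\lambda_0e^tE(-t).\tag{4}$$
The kernels $t$ and $e^t$ have ranks at most 2 and 1. By Lemma 3.1(i), the kernel (4) is entropic with length $O(r)$ provided that
$$\bar\lambda_0>0\quad\text{and}\quad\bar\lambda_0+\bar\nu_0>0.\tag{5}$$

We reduce the general case to (5) by repeated halving. (Repeated square roots are used in [13] for approximation; here all the steps are exact.) The function $T(t)=E(t)-t^2/2$ satisfies
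$$T(2t)=(e^t-1+t)E(t)+2T(t).$$
Let $k\ge1$ be the least integer with $2^k\eta>|\bar\nu|$, and set $t_j=2^{-j}d$. By iteration,
$$T(d)=\sum_{j=1}^k2^{j-1}(e^{t_j}-1+t_j)E(t_j)+2^kT(t_k).$$
It follows that
$$\begin{aligned}\lambda d^2+\nu E(d)={}&\sum_{j=1}^k\Big[\frac{4^j\eta}{2k}\,t_j^2+2^{j-1}\nu\,(e^{t_j}-1+t_j)E(t_j)\Big]\\&+\Big[\Big(4^k\big(\lambda+\tfrac\nu2-\tfrac\eta2\big)-2^{k-1}\nu\Big)t_k^2+2^k\nu E(t_k)\Big].\end{aligned}$$
Every bracket has the form (4). In the first $k$ brackets, $\bar\lambda_0>0$ and $\bar\nu_0=0$. In the last one, $\bar\lambda_0=2^{k-1}(2^k\eta-\bar\nu)$ and $\bar\lambda_0+\bar\nu_0=2^{k-1}(2^k\eta+\bar\nu)$. Hence (5) holds in all cases. ∎

We now pass from one exponential to a system.

**Proposition 3.3.** *Let $F$ be elementary at $\bar u$, with a presentation (1) of size $m$. Let $u$ and $\chi$ be continuous maps defined near $\bar x$, with $u(\bar x)=\bar u$. Suppose that the Hessian $H$ of $\langle\chi(\bar x),F\rangle$ at $\bar u$ is positive definite. Then*
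$$S(x,y)=\big\langle\chi(y),R_F(u(x),u(y))\big\rangle$$
*is entropic with length $O(m\ln(2+\kappa))$, where*
$$\kappa=\max_j\big|\langle\chi(\bar x),M_j(\bar u)\rangle\big|\cdot\max_{h\ne0}\frac{\|z'(\bar u)h\|^2}{H[h,h]}.\tag{6}$$

*Proof.* Abbreviate $z(u(x))$ to $z(x)$. Set $\bar z=z(\bar x)$, $d=\delta z$, $Z=z'(\bar u)=J^{-1}C$ and $\mu_j(y)=\langle\chi(y),M_j(u(y))\rangle$. Lemma 2.3 and its second-order expansion at $\bar u$ give
$$S=\sum_{j=1}^m\mu_j(y)E(d_j),\qquad H[h,h]=\sum_{j=1}^m\bar\mu_j(Zh)_j^2 .$$
In particular $Z$ is injective, so $u$ has at most $m$ components. Set $\eta=\frac14\min_{h\neq0}H[h,h]/\|Zh\|^2$, so that $\max_j|\bar\mu_j|/\eta=4\kappa$.

Define $\rho_j=e^{z_j}-e^{\bar z_j}z_j$. Taking increments in (1) yields
$$d=Z\,\delta u-J^{-1}B\,\delta\rho .$$
Consider the quadratic form
$$q(h,g)=\sum_{j=1}^m\Big(\frac{\bar\mu_j}2-\eta\Big)(Zh-J^{-1}Bg)_j^2+\gamma\|g\|^2 .$$
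We have $q(h,0)\ge\frac14H[h,h]$. Taking a Schur complement shows that $q$ is positive definite for $\gamma$ large enough. By Lemma 3.1(ii), $q(\delta u,\delta\rho)$ is then entropic with length at most $4m$. Moreover,
$$S=q(\delta u,\delta\rho)+\sum_{j=1}^m\Big[\Big(\eta-\frac{\bar\mu_j}2\Big)d_j^2+\mu_j(y)E(d_j)-\gamma(\delta\rho_j)^2\Big].\tag{7}$$

Set $\epsilon_j=e^{z_j(y)}-e^{\bar z_j}$. Then $\delta\rho_j=\epsilon_jd_j+e^{z_j(y)}E(d_j)$, whence
$$(\delta\rho_j)^2=\epsilon_j^2\,d_j^2+e^{z_j(y)}(\delta\rho_j+\epsilon_jd_j)\,E(d_j).$$
Both coefficients belong to $\mathcal T$, have bounded rank, and vanish at $(\bar x,\bar x)$. The $j$-th bracket in (7) thus equals $\lambda d_j^2+\nu E(d_j)$, where $\lambda$ and $\nu$ have bounded rank, $\bar\nu=\bar\mu_j$ and $\bar\lambda+\bar\nu/2=\eta$. Lemma 3.2 completes the proof. ∎

Our answer to Problem 2.1 is the following.

**Proposition 3.4.** *Let $f$, $\Omega$ and $P$ be as in Problem 2.1.*

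(i) *Suppose that, for every $\bar x\in P$, $f$ is elementary at $\bar x$ and the rank of $\nabla^2f$ is constant near $\bar x$. Then $f$ is representable on $P$.*

(ii) *Suppose that $f$ has a presentation of size $m$ at $\bar x$ and that $\nabla^2f(\bar x)\succ0$. Then $f$ is representable on a cube centered at $\bar x$ with size $O(m\ln(2+\kappa))$, where $\kappa$ is given by (6) with $F=f$ and $\chi=1$.*

*Proof.* Part (ii) follows from Proposition 3.3 with $u(x)=x$ and from Lemma 2.4, since $n\le m$.

For (i), we first show that $R_f$ is entropic at every $\bar x\in P$. This is clear if the rank is zero. Otherwise, consider the coefficients of the tangent planes,
$$G(x)=\big(\nabla f(x),\,f(x)-\langle\nabla f(x),x\rangle\big).$$
This map is elementary by Proposition 2.2. Its differential has the same kernel as $\nabla^2f$, so it has constant rank. Let $U$ be the range of $\nabla^2f(\bar x)$, and set $F(u)=G(\bar x+u)$ for $u\in U$ near $0$. Then $F$ is an immersion whose rank equals that of $G$. By the constant rank theorem, $G=F\circ u$ near $\bar x$ for a smooth map $u$ with $u(\bar x)=0$.

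Set $\chi(y)=-(y,1)$. Then
$$\langle\chi(y),F(u)\rangle=R_f(y,\bar x+u)-f(y)\ge-f(y),$$
with equality at $u=u(y)$. Hence the derivative of the left-hand side vanishes at $u(y)$. For $y=\bar x$, its Hessian at $0$ is the restriction of $\nabla^2f(\bar x)$ to $U$, which is positive definite. Proposition 3.3 now shows that
$$\big\langle\chi(y),R_F(u(x),u(y))\big\rangle=\langle\chi(y),G(x)-G(y)\rangle=R_f(y,x)$$
is entropic. So is $R_f(x,y)$, by exchanging $x$ and $y$.

By Lemma 2.4 and compactness, $P$ is covered by finitely many cubes $Q_j$, centered in $P$, on which $f$ is representable. The sets $\{(x,t)\mid x\in P\cap Q_j,\ f(x)\le t\le\max_Pf\}$ are nonempty, bounded and representable. Their union is convex, so it is representable by Lemma 2.5. Adding the ray $\{0\}\times[0,+\infty[$ gives the epigraph over $P$. ∎

**Remark 3.5.** For a function computed by $s$ operations, the size in (ii) is $O(s\ln(2+\kappa))$. This bound is local. We do not estimate the number of cubes needed in (i).

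## 4 Examples

### 4.1 Positively curved convex bodies

The following result extends the Helton–Nie theorem beyond semialgebraic sets.

**Proposition 4.1.** *Let $\mathcal C\subset\mathbb R^n$ be compact and convex with nonempty interior. Suppose that, near each boundary point $\bar x$, the set $\mathcal C$ is defined by finitely many inequalities $h_i\le0$ with $h_i(\bar x)=0$. Suppose that each $h_i$ is either affine, or elementary at $\bar x$ with $\nabla^2h_i(\bar x)$ positive definite on $\nabla h_i(\bar x)^\perp$. Then $\mathcal C$ is representable.*

*Proof.* Replace each non-affine $h_i$ by $e^{\gamma h_i}-1$. The Hessian of this function at $\bar x$ is $\gamma(\nabla^2h_i+\gamma\nabla h_i\nabla h_i^\top)$, which is positive definite for large $\gamma$. By Proposition 3.4, $\mathcal C\cap Q$ is representable for a small cube $Q$ centered at $\bar x$. Finitely many such cubes cover the boundary, whose convex hull is $\mathcal C$. Apply Lemma 2.5. ∎

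### 4.2 Regularized functions

**Proposition 4.2.** *Let $f$ be elementary at every point of a nonempty compact representable set $P$.*

(i) *If $f$ is convex near $P$, then $f+\varepsilon\|\cdot\|^2$ is representable on $P$ for every $\varepsilon>0$.*

(ii) *Whether or not it is convex, $f$ is the difference of two convex functions representable on $P$.*

*Proof.* Apply Proposition 3.4, on a small convex neighborhood of $P$, to $f+\varepsilon\|\cdot\|^2$ in case (i). In case (ii), apply it to $f+\gamma\|\cdot\|^2$ and $\gamma\|\cdot\|^2$ with $\gamma$ large. ∎

In case (i), every proximal step for $f$ on $P$ is thus an exact exponential cone program. The center of the step enters only through the linear objective.

### 4.3 Matrix functions

For positive definite Hermitian $k\times k$ matrices, set
$$\Phi_k(X,Y)=\operatorname{tr}(X\ln X-X\ln Y-X+Y).$$
The closure $K_k$ of its epigraph is the quantum relative entropy cone, and $K_1=K$.

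We call a function *matrix-elementary* if it has a presentation (1) in which $e^z$ is replaced by $g(z)$, where $g$ acts on each block of $z$ either as the scalar exponential or as the logarithm of a positive definite Hermitian matrix. The matrix $J$ is then $A+Bg'(z(\bar u))$. As in Proposition 2.2, this class is stable under composition and implicit functions. It contains the entries of matrix products, inverses, Hermitian exponentials and real powers of positive definite matrices, with no restriction on eigenvalue multiplicities.

**Proposition 4.3.** *In Problem 2.1, suppose that $f$ is matrix-elementary and has a positive definite Hessian at every point of $P$. Then its epigraph over $P$ has a lift over a finite product of cones $K_k$.*

*Proof.* See Appendix A. ∎

## 5 Connection with definability

Here *definable* means definable with real parameters in $(\mathbb R,+,\times,\exp)$. The semidefinite cones, the power cones and the cones $K_k$ are definable. By Wilkie's theorem [14], every definable set is a coordinate projection of a set $\{v\mid p(v,e^v)=0\}$ with $p$ a real polynomial.

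**Proposition 5.1.** *Let $f$ be convex on an open convex set $\Omega\subset\mathbb R^n$. The following are equivalent.*

(i) *Almost every point of $\Omega$ is the center of a cube on which $f$ is representable.*

(ii) *The same holds when arbitrary definable convex cones may replace $K$.*

(iii) *Almost every point of $\Omega$ is the center of a cube on which $f$ is definable.*

(iv) *$f$ is elementary at almost every point of $\Omega$.*

*Proof.* The implications (i)⇒(ii)⇒(iii) are immediate. Under (iv), $f$ is analytic on an open set of full measure. On each component of this set, the rank of $\nabla^2f$ is maximal outside a closed null set. Proposition 3.4 then gives (i).

The implication (iii)⇒(iv) is a known desingularization argument [14, 15], which we include for completeness. By countability, it suffices to treat one cube $Q$. The graph of $f$ over $Q$ is the projection of the zero set $\mathcal Z\subset\mathbb R^N$ of $\varphi(v)=p(v,e^v)$. Let $\mathcal R$ be the ring of polynomials in $(v,e^v)$ over the field generated by the coefficients of $p$. It is countable and stable under differentiation.

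Given $a\in\mathcal Z$, choose as many functions $g_1,\dots,g_s\in\mathcal R$ as possible that vanish at $a$ and have independent gradients there. Let $\mathcal M_a$ be the component containing $a$ of the manifold of their regular common zeros. Cramer's rule provides vector fields, with coefficients in $\mathcal R$, that annihilate the $g_i$ and span the tangent spaces of $\mathcal M_a$ near $a$. By maximality of $s$, these fields preserve the set of elements of $\mathcal R$ vanishing at $a$. All the derivatives of $\varphi|_{\mathcal M_a}$ therefore vanish at $a$, and $\mathcal M_a\subset\mathcal Z$ by analyticity.

There are only countably many manifolds $\mathcal M_a$. By Sard's theorem, almost every $x\in Q$ is a regular value of the projection onto $\mathbb R^n$ of each of them. For such an $x$, take $a\in\mathcal Z$ above $(x,f(x))$. After adding affine equations to $g_1=\dots=g_s=0$, the implicit function theorem yields an elementary local section of $\mathcal M_a\to\mathbb R^n$. One of its coordinates is $f$. ∎

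**Remark 5.2.** In particular, near almost every pair of positive definite matrices, the quantum relative entropy has an exact formulation with three-dimensional exponential cones only.

## 6 An obstruction at degenerate points

The rank assumption cannot be removed, even if one also allows a constraint $v\in\mathcal S$ on the lifted variable, with $\mathcal S$ any convex semialgebraic set. This covers semidefinite constraints. Power cones are already representable: for $\alpha\in\,]0,1[$ and $s,a,b\ge0$, the inequality $s\le a^\alpha b^{1-\alpha}$ is equivalent to
$$\alpha\Phi(s,a)+(1-\alpha)\Phi(s,b)\le\alpha a+(1-\alpha)b-s .$$

**Proposition 6.1.** *Let $F$ be a polynomial in $n+1$ variables. Set $f(x)=F(x,e^{x_1})$ and $\tau(x)=e^{x_1}\partial_{n+1}F(x,e^{x_1})$. Suppose that the epigraph of $f$ over a cube $Q$ has a lift using exponential cones and a convex semialgebraic constraint. Then there exists $c>0$ such that*
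$$(\forall x\in Q)(\forall h\in\mathbb R^n)\qquad\nabla^2f(x)[h,h]\ge c\,|\tau(x)|\,h_1^2 .\tag{8}$$

*Proof.* See Appendix B. ∎

**Example 6.2.** Let
$$f(x_1,x_2)=x_1^4+x_1^2x_2^2+x_2^2+x_2\Big(e^{x_1}-\sum_{j=0}^4\frac{x_1^j}{j!}\Big).$$
Its second derivatives are
$$\partial_{11}f=12x_1^2+2x_2^2+O(|x_1^3x_2|),\qquad\partial_{12}f=4x_1x_2+O(x_1^4),\qquad\partial_{22}f=2+2x_1^2 .$$
On a small square $Q$ centered at $0$, the Hessian is therefore positive definite except at the origin. On the axis $x_1=0$ we have $\partial_{11}f=2x_2^2$ and $\tau=x_2$, so (8) fails. Hence $f$ has no lift on $Q$ over exponential, power and semidefinite cones.

Nevertheless, $f$ is representable on every segment of $Q$. On the line $x_2=0$ it equals $(x_1^2)^2$, which is representable by applying the lift of the square twice. Along any other line, its second derivative is positive in $Q$, and Proposition 3.4 applies. The obstruction thus cannot be detected on lines. By Proposition 4.2, it disappears as soon as $\varepsilon\|\cdot\|^2$ is added.

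## 7 Conclusion

The exponential cone represents all convex elementary functions on polytopes where their Hessian has locally constant rank, and all positively curved elementary bodies. Outside a null set, its local modeling power is exactly definability in the real exponential field. The proofs rest on writing Bregman distances as finite sums of Kullback-Leibler divergences. A complete criterion at the points where the rank drops, and the treatment of unbounded domains, are not obtained here.

## Appendix A. Proof of Proposition 4.3

Let $Y$ be a continuous positive definite matrix function of $x$. Write $\bar Y=Y(\bar x)$ and $d=\delta Y$, and denote by $d_i$ the real coordinates of $d$. Unless stated otherwise, remainders are evaluated at $(Y(x),Y(y))$.

We enlarge the class of entropic kernels by allowing, for all such $Y$, the terms
$$-a(x)\,b(y)\operatorname{tr}(XR_{\ln}),\qquad a,b\ge0,\quad X\succ0\text{ constant}.\tag{9}$$
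Such a term is the value, at the point $a(x)\big(X,Y(x),\Phi_k(X,Y(x))\big)\in K_k$, of $b(y)$ times the supporting functional of $K_k$ associated with $(X,Y(y))$. Lemmas 2.4, 2.5 and 3.1 therefore remain valid with the cones $K_k$. It suffices to prove that $R_f$ is entropic at each $\bar x\in P$.

**Negligible kernels.** Call $k$ *negligible* if $\varepsilon\|d\|^2\pm k$ is entropic for both signs and every $\varepsilon>0$. Write $\equiv$ for entrywise equality modulo negligible kernels, which form a vector space. We use three rules.

(a) If $k\equiv0$ and $\theta\in\mathcal T$, then $\theta k\equiv0$. Adding a constant, we may assume that $\bar\theta>0$. For $\gamma>\bar\theta$, apply Lemma 3.1 to
$$\varepsilon\gamma\|d\|^2\pm\theta k=\theta(\varepsilon\|d\|^2\pm k)+\varepsilon(\gamma-\theta)\|d\|^2 .$$

(b) If $\theta\in\mathcal T$ and $\bar\theta=0$, then $\theta d_id_j\equiv0$. By polarization, it suffices to treat $\theta l^2$, where $l$ is a linear form in $d$ with $l^2\le\|d\|^2$. In that case, $\varepsilon\|d\|^2\pm\theta l^2=\varepsilon(\|d\|^2-l^2)+(\varepsilon\pm\theta)l^2$.

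(c) If $\varphi$ is elementary at $\bar Y$, then $R_\varphi\equiv\frac12\varphi''(\bar Y)[d,d]$. For scalar $\varphi$, apply Proposition 3.3 to $Y\mapsto\varepsilon\|Y\|^2\pm\big(\varphi(Y)-\frac12\varphi''(\bar Y)[Y,Y]\big)$, whose Hessian at $\bar Y$ is $2\varepsilon I$.

**The matrix logarithm.** We claim that (c) also holds for $\varphi=\ln$. For an integer $N\geq1$, the map $W=Y^{1/N}$ is elementary, being a nonsingular solution of $W^N=Y$. Let $\bar W$ and $W'$ be its value and its derivative at $\bar Y$. As $N\to+\infty$, we have $\bar W\to I$ and $\|W'\|=O(1/N)$.

Set $\Delta=R_{\ln}(W(x),W(y))$. Since $\ln Y=N\ln W$, we have $R_{\ln}=N\Delta+N\ln'(W(y))R_W$. Rules (a)–(c) and the chain rule give
$$R_{\ln}-\tfrac12\ln''(\bar Y)[d,d]\equiv N\Delta-\tfrac N2\ln''(\bar W)[W'd,W'd].\tag{10}$$
Writing $\delta W$ as its first-order Taylor term plus $R_W$, they also give
$$N\|\delta W\|^2\equiv N\|W'd\|^2.\tag{11}$$
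The quadratic forms in $d$ on the right of (10) and (11) have coefficients $O(1/N)$.

For large $N$, the elementary function $\|W\|^2+\ln\det W$ has a positive definite Hessian at $\bar W$. By Proposition 3.3, $\|\delta W\|^2+\operatorname{tr}\Delta$ is entropic. Let $H$ be Hermitian with spectral norm less than $1$. Adding the term (9) for $W$, with $X=I\mp H$, shows that $\|\delta W\|^2\pm\operatorname{tr}(H\Delta)$ is entropic.

Given $\varepsilon>0$, choose $N$ so large that the quadratic form in (11), and the one in (10) paired with $H$, are bounded in absolute value by $\varepsilon\|d\|^2$. Then
$$3\varepsilon\|d\|^2\pm\operatorname{tr}\big(H(R_{\ln}-\tfrac12\ln''(\bar Y)[d,d])\big)$$
is entropic. This proves the claim.

**End of the proof.** The computation of Lemma 2.3, carried out by blocks, gives
$$R_f=\sum_j\big\langle\mu_j(y),R_{g_j}(z_j(x),z_j(y))\big\rangle,\qquad\nabla^2f(\bar x)[h,h]=\sum_j\big\langle\bar\mu_j,g_j''(\bar z_j)[Z_jh,Z_jh]\big\rangle,$$
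where $Z_j=z_j'(\bar x)$. Set $\rho_j=g_j(z_j)-g_j'(\bar z_j)z_j$, and choose $\eta$ and $\gamma$ as in the proof of Proposition 3.3. We obtain (7) again, with the same brackets for the scalar blocks. For a block $z_j=Y$, the bracket is
$$\eta\|d\|^2+\langle\mu_j(y),R_{\ln}\rangle-\tfrac12\langle\bar\mu_j,\ln''(\bar Y)[d,d]\rangle-\gamma\|\delta\rho_j\|^2,$$
where $\delta\rho_j=R_{\ln}+(\ln'(Y(y))-\ln'(\bar Y))d$. By the claim and rules (a) and (b), this bracket is $\equiv\eta\|d\|^2$. It is therefore entropic. ∎

## Appendix B. Proof of Proposition 6.1

We use two published results. First, definable sets admit definable choice and analytic cell decomposition [16]. Second, we use Ax's theorem [17, Thm. 3]: if $s_1,\dots,s_k$ are analytic on a connected manifold and $\mathbb Q$-linearly independent modulo constants, then the transcendence degree of $(s_j,e^{s_j})_j$ over the constants is at least $k$ plus the rank of the Jacobian of $(s_j)_j$.

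**Multipliers.** Write the lifted set as
$$\{v=(x,t,w)\in\mathcal S\mid(\forall i)\ L_i(v)=(p_i,q_i,r_i)\in K\}.$$
If its image by some $L_i$ misses the interior of $K$, this image lies in a face of $K$ of dimension at most two. Such a face is polyhedral, so the constraint can be moved into $\mathcal S$. By averaging, we may then assume that some point of $\mathcal S$ is mapped by every $L_i$ into the interior of $K$. For each $y\in Q$, the Lagrange multiplier theorem provides linear forms $b_i$, nonnegative on $K$, such that
$$(\forall v\in\mathcal S)\qquad t-f(y)-\langle\nabla f(y),x-y\rangle\ge\sum_ib_i(L_i(v)).\tag{12}$$

Choose a definable selection $v(x)=(x,f(x),w(x))$ of the lifted set. Finitely many connected open cells have a dense union in $Q$ and the following property. On each of them, $v$ is analytic and each constraint keeps one of three types:

1. $L_i(v(x))$ is interior to $K$;
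2. $p_i=0$;
3. $p_i>0$, $q_i>0$ and $r_i=\Phi(p_i,q_i)$.

Fix such a cell $U$, and let $\mathcal I$ index the constraints of type 3. For $i\in\mathcal I$, define the rational functions $u_i=q_i/p_i$ and $s_i=(q_i-p_i-r_i)/p_i$. Along $v(U)$ we have $u_i=e^{s_i}$. Append to $v(x)$ the coordinate $u_0=e^{x_1}$, set $s_0=x_1$, and write $\sigma_i=s_i\circ v$.

For $y\in U$, every term on the right of (12) vanishes at $v(y)$. Thus $b_i=0$ for type 1. For $i\in\mathcal I$, we get $b_i=\lambda_i\ell_{\sigma_i(y)}$ with $\lambda_i\ge0$, in the notation (3).

Let $\mathcal S'\supset v(U)$ be obtained from $\mathcal S$ by imposing $p_i=0$ and $0\le q_i\le r_i$ for type 2, and $p_i>0$ for type 3. On this semialgebraic set,
$$t-f(y)-\langle\nabla f(y),x-y\rangle\ge\sum_{i\in\mathcal I}\lambda_ip_i\big(u_ie^{-\sigma_i(y)}-1-s_i+\sigma_i(y)\big),\tag{13}$$
with equality at $v(y)$. Set $\nu_i=\lambda_ip_i(v(y))\ge0$. Substituting $v(x)$ and expanding at $x=y$ gives
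$$\nabla^2f(y)[h,h]\ge\sum_{i\in\mathcal I}\nu_i\langle\nabla\sigma_i(y),h\rangle^2 .\tag{14}$$

**Stationarity on the Zariski closure.** The real Zariski closure $\mathcal V$ of $v(U)$ is irreducible, and its proper algebraic subsets have nowhere dense preimages in $U$. For $y$ in a dense open subset of $U$, the point $v(y)$ is therefore nonsingular on $\mathcal V$. For such generic $y$, every polynomial in a fixed description of $\mathcal S'$ either vanishes on $\mathcal V$ or is nonzero at $v(y)$. Hence (13) holds on a neighborhood of $v(y)$ in $\mathcal V$, and its two sides have the same differential at $v(y)$.

Set $\omega_i=du_i/u_i-ds_i$. Since $t=F(x,u_0)$ on $\mathcal V$, we obtain
$$\tau(y)\,\omega_0=\sum_{i\in\mathcal I}\nu_i\,\omega_i\quad\text{on the tangent space of }\mathcal V\text{ at }v(y).\tag{15}$$

**Independence.** Select among the $\sigma_i$ a $\mathbb Q$-basis $(\sigma_j)_{j\in\mathcal J}$ modulo constants, with $0\in\mathcal J$, and set $k=|\mathcal J|$. Write $\sigma_i=\sum_jm_{ij}\sigma_j+\text{const}$ with $m_{ij}\in\mathbb Q$. These linear relations, and the corresponding multiplicative relations between the $u_i$, hold on $\mathcal V$. Thus $\omega_i=\sum_jm_{ij}\omega_j$.

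The forms $(\omega_j)_{j\in\mathcal J}$ are independent at $v(y)$ for generic $y$. To see this, let $\mathcal V_0$ be the Zariski closure of the image of $\mathcal V$ under $(s_j,u_j)_{j\in\mathcal J}$, and let $D$ be its dimension. For generic $y$, this map is a submersion at $v(y)$ onto a nonsingular point of $\mathcal V_0$, near which the forms $\omega_j$ have constant rank $k'$. Near that point, the equations $\ln u_j=s_j$ cut out a submanifold of $\mathcal V_0$ of dimension $D-k'$.

This submanifold contains the image of a neighborhood of $y$, so the $s_j$ are $\mathbb Q$-linearly independent on it modulo constants. They also define an immersion of it. Ax's theorem gives $D\ge k+(D-k')$. Hence $k'=k$, as claimed.

**The lower bound.** Equation (15) now reads
$$\sum_i\nu_im_{i0}=\tau(y),\qquad(\forall j\in\mathcal J\setminus\{0\})\quad\sum_i\nu_im_{ij}=0.\tag{16}$$
If $\tau(y)\ne0$, then $\nu/|\tau(y)|$ belongs to one of two polyhedra in the nonnegative orthant, which do not depend on $y$. Each is the sum of a polytope and its recession cone. There is thus a solution $\nu'$ of (16) with $0\le\nu'\le\nu$ and $\sum_i\nu_i'\le\Gamma|\tau(y)|$, where $\Gamma>0$ depends only on $U$.

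By (16), $\sum_i\nu_i'\langle\nabla\sigma_i(y),h\rangle=\tau(y)h_1$. The Cauchy–Schwarz inequality and (14) yield
$$\tau(y)^2h_1^2\le\Gamma\,|\tau(y)|\,\nabla^2f(y)[h,h].$$
This proves (8) on a dense subset of $U$, the case $\tau(y)=0$ being covered by convexity. As there are finitely many cells, (8) holds on $Q$ by continuity. ∎
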